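\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\push}{\emph{push}\xspace}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\begin{document}

\title{A Short Proof of the Asymptotics for Push on the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the rumour spreading protocol \push, every node that knows the rumour forwards it, once per round, to a random neighbour. Daknama, Panagiotou and Reisser determined the asymptotic distribution of the number of rounds that this takes on the complete graph with $n$ nodes: it is a rounded Gumbel variable, shifted by $\log_2 n+\ln n$ and by a periodic function of $\log_2 n$.

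We give a short and self-contained proof of their theorem, including the convergence of all moments along subsequences. Instead of the number of informed nodes we follow the total number of pushes. A suitable concave function of this quantity grows by almost exactly one in every round, from the first round to the last, so the process does not have to be cut into phases. The argument also yields the error bound $O(n^{-1/4})$.
\end{abstract}

\section{Introduction}

The protocol \push is a basic model for disseminating information in a network, used for instance to maintain replicated databases~\cite{Demers}. At the start a single node $v$ is informed. In every round, each node that was informed before that round sends the rumour to a neighbour, selected uniformly at random and independently of all other selections. We call one such transmission a \emph{push}. This paper is about the complete graph on a set $V$ of $n$ nodes, and about the \emph{runtime} $X_n$, the first round at the end of which all nodes are informed.

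\paragraph{Related Work}
Frieze and Grimmett~\cite{FG} proved that $X_n/(\log_2n+\ln n)\to1$ in probability. Pittel~\cite{Pittel} showed that $X_n-\log_2n-\ln n$ is bounded in probability, by comparing the number of informed nodes with a deterministic recursion. Doerr and K\"unnemann~\cite{DK} bounded $X_n$ from both sides by coupon collector times, which locates $\E[X_n]$ up to an explicit additive constant. Doerr and Kostrygin~\cite{DKo} gave a simpler and more general method that determines $\E[X_n]$ up to $O(1)$.

The asymptotic distribution was found by Daknama, Panagiotou and Reisser~\cite{DPR}, and theirs is the only earlier proof that we know of. It distinguishes three phases: the number of informed nodes first doubles, then stays near a deterministic trajectory, and finally behaves like a coupon collector with batches of varying size. The phases are joined by estimates that depend on two auxiliary parameters, and the periodic function in the result needs an analysis of its own. The proof also relies on a variance bound for self-bounding functions, on the tail bounds of~\cite{DK}, and on an extension of the Erd\H{o}s--R\'enyi limit theorem~\cite{ER} to weighted sums. Analyses in phases have since led to limit laws for \emph{pull}~\cite{PR} and for consensus protocols~\cite{BP}.

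\paragraph{Results}
We keep the notation of~\cite{DPR}. Let $g(x)=xe^{x-1}$ for $x\in[0,1]$, write $g^{(b)}$ for its $b$-th iterate, and put
\begin{equation}\label{eq:c}
c(x)=-x+\lim_{a\to\infty,\,a\in\N}\ \lim_{b\to\infty,\,b\in\N}\Big(-a+b+\ln g^{(b)}\big(1-2^{-a-x}\big)\Big),\qquad x\in\R.
\end{equation}
The distribution $\mathrm{Gum}(\alpha)$ on $\R$ has distribution function $z\mapsto e^{-e^{-z-\alpha}}$, and $\mathrm{dGum}(\alpha)$ is the distribution on $\Z$ whose distribution function takes the same values at the integers. We write $\gamma$ for the Euler--Mascheroni constant and $\{x\}=x-\floor{x}$. The following is the main result of~\cite{DPR} (Lemmas~1.1 and~2.4 in the arXiv version), where the error term is $o(1)$.

\begin{theorem}\label{thm:main}
The limits in~\eqref{eq:c} exist, and $c$ is continuous and has period $1$. If $G\sim\mathrm{Gum}(\gamma)$, then
\[
\sup_{k\in\Z}\Big|P[X_n\ge k]-P\Big[\big\lceil G+\log_2n+\ln n+\gamma+c(\{\log_2n\})\big\rceil\ge k\Big]\Big|=O\big(n^{-1/4}\big).
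\]
\end{theorem}

We have not tried to optimise the exponent. We also derive the two consequences given in~\cite{DPR}. The first one identifies the limits along subsequences.

\begin{theorem}\label{thm:sub}
Suppose that $n_1<n_2<\cdots$ are natural numbers with $\{\log_2n_i\}\to x$ and $\{\ln n_i\}\to y$, where $x,y\in[0,1)$. Then $X_{n_i}-\floor{\log_2n_i}-\floor{\ln n_i}$ converges in distribution to $\mathrm{dGum}(-x-y-c(x))$.
\end{theorem}

The second one covers the expectation, the variance and all higher moments.

\begin{theorem}\label{thm:moments}
In the setting of Theorem~\ref{thm:sub}, for every $p\in\N$,
\[
\E\Big[\big(X_{n_i}-\floor{\log_2n_i}-\floor{\ln n_i}\big)^p\Big]\to\E\Big[\big(\mathrm{dGum}(-x-y-c(x))\big)^p\Big].
\]
\end{theorem}

Our proof uses none of the results on rumour spreading mentioned above, but it does borrow ideas. The link to the coupon collector was exploited in~\cite{DK}, and the exact representation that we start from is the one in~\cite{DPR}. The function $R$ below is the inner limit of~\eqref{eq:c} in other coordinates, and its series~\eqref{eq:series} also appears in~\cite{DPR}. It solves Abel's equation, a classical tool in iteration theory~\cite{KCG}. Describing an epidemic through the accumulated exposure to infection goes back to Sellke~\cite{Sellke} and Scalia-Tomba~\cite{ST}, and the Poisson embedding of the coupon collector is standard, see~\cite{Holst}. Our contribution is to apply $R$ to the total number of pushes and to observe that concavity bounds its slope. This one bound controls both the random errors in all rounds and the function $c$.

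\paragraph{Outline}
Section~\ref{sec:overview} sets up the argument and states three lemmas: one on the function $R$, one on the number of pushes and one on the coupon collector. In Subsections~\ref{sec:main} and~\ref{sec:cons} we deduce the theorems from them. The lemmas are proved in Subsections~\ref{sec:R}--\ref{sec:coupon}.

\paragraph{Further Notation}
Throughout, $n\ge3$ and $N=n-1$, and all constants in $O(\cdot)$ are absolute. The set of nodes that are informed after $t$ rounds is $I_t$, so that $I_0=\{v\}$. We write $\|Y\|_2=\E[Y^2]^{1/2}$ and abbreviate
\[
\Lambda(z)=e^{-e^{-z}},\qquad \mu_n=\log_2n+\ln n+c(\log_2n).
\]
Note that $\Lambda$ is the distribution function of $G+\gamma$, that $0\le\Lambda'\le1$, and that $1-\Lambda(z)\le e^{-z}$.

\section{Proof Overview}\label{sec:overview}

Whenever a node pushes to $v$, let it push to itself instead. This does not affect the sets $I_t$, and it makes the target of every push uniform on $V\setminus\{v\}$. We may therefore generate the process from one infinite sequence of independent uniform elements of $V\setminus\{v\}$, the \emph{coupons}: round $t+1$ uses the next $|I_t|$ coupons as its targets. We let the rounds continue after everybody is informed.

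Let $D_m$ be the number of distinct coupons among the first $m$, and let $C=\min\{m:D_m=N\}$ be the coupon collector time. If $S_t$ is the total number of pushes in the first $t$ rounds, then $|I_t|=1+D_{S_t}$, and so
\begin{equation}\label{eq:S}
S_0=0,\qquad S_{t+1}=S_t+1+D_{S_t},\qquad\text{and}\qquad X_n\le k\iff C\le S_k.
\end{equation}
Unlike the number of uninformed nodes, $S_t$ remains predictable up to the very end, and the fluctuations of $X_n$ will come from $C$ alone. After $sN$ pushes about $(1-e^{-s})N$ nodes are informed. We thus expect $W_{t+1}$ to be close to $\varphi(W_t)$, where
\[
W_t=\frac{1+S_t}{N}\qquad\text{and}\qquad\varphi(s)=s+1-e^{-s},\quad s>0.
\]
The first lemma provides a change of scale that turns $\varphi$ into the shift by one.

\begin{lemma}\label{lem:R}
The limit $R(s)=\lim_{b\to\infty}\big(\varphi^{(b)}(s)-b\big)$ exists for all $s>0$. The function $R$ is strictly increasing and satisfies $R(\varphi(s))=R(s)+1$. Moreover:
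\begin{itemize}
\item[a)] $R(s')-R(s)\le(1+2/s)(s'-s)$ for all $0<s\le s'$.
\item[b)] $|R(s)-s|\le3e^{-s}$ for all $s\ge1$.
\item[c)] Equation~\eqref{eq:c} defines a continuous function $c$ of period $1$, and $R(2^{-x})=-x-c(x)+O(2^{-x})$ for $x\ge0$.
\end{itemize}
\end{lemma}

By a), an error made in position $s$ is amplified by a factor of at most $1+2/s$. This factor is large in the early rounds. However, the random error in position $s$ is only of order $s/\sqrt n$, up to logarithmic factors, so the two effects cancel. As a result, $R(W_t)$ counts the rounds almost exactly.

\begin{lemma}\label{lem:clock}
For all $K\in\N$,
\[
\Big\|\max_{0\le k\le K}\big|R(W_k)-R(W_0)-k\big|\Big\|_2=O\big(K^{5/2}n^{-1/2}\big).
\]
\end{lemma}

The last ingredient is the classical Gumbel limit for $C$, see~\cite{ER}, in a quantitative form.

\begin{lemma}\label{lem:coupon}
On an extension of the probability space there is a random variable $T$ such that
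\[
\E\big[(T-C/N)^2\big]=O\Big(\frac{\ln n}{n}\Big)\qquad\text{and}\qquad\sup_{z\in\R}\big|P[T-\ln n\le z]-\Lambda(z)\big|=O\Big(\frac1n\Big).
\]
\end{lemma}

Since $R$ is strictly increasing, \eqref{eq:S} gives the exact equivalence
\begin{equation}\label{eq:equiv}
X_n\le k\iff R\Big(\frac{C+1}{N}\Big)\le R(W_k).
\end{equation}
The three lemmas say that the left side of the last inequality is close to $T$, and that the right side is close to the deterministic number $k-\log_2n-c(\log_2n)$. In particular, the dependence between $C$ and $W_k$ plays no role.

\section{Proof of the Main Result}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The claims about $c$ are part of Lemma~\ref{lem:R}. As $P[\ceil{G+\gamma+\mu_n}\le k]=\Lambda(k-\mu_n)$ for integers $k$, it remains to show that
\begin{equation}\label{eq:goal}
\sup_{k\in\Z}\big|P[X_n\le k]-\Lambda(k-\mu_n)\big|=O(\varepsilon),\qquad\text{where }\varepsilon=n^{-1/4}.
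\end{equation}
Let $n$ be large and $K=\ceil{3\ln n}$. Consider the event $\mathcal E$ that
\[
\max_{0\le k\le K}\big|R(W_k)-R(W_0)-k\big|\le\varepsilon,\qquad|T-C/N|\le\varepsilon\qquad\text{and}\qquad T\ge\tfrac12\ln n.
\]
By Lemmas~\ref{lem:clock} and~\ref{lem:coupon} and Chebyshev's inequality, these conditions fail with probabilities $O(K^5n^{-1/2})$, $O(n^{-1/2}\ln n)$ and $O(1/n)$, respectively. Hence $P[\mathcal E]=1-O(\varepsilon)$.

Since $W_0=1/N$, parts a) and c) of Lemma~\ref{lem:R} give
\[
R(W_0)=R(1/n)+O(1/n)=\ln n-\mu_n+O(1/n).
\]
Using part b) as well, we see that on $\mathcal E$, for all $0\le k\le K$,
\[
R\Big(\frac{C+1}{N}\Big)=T+O(\varepsilon)\qquad\text{and}\qquad R(W_k)=\ln n+k-\mu_n+O(\varepsilon).
\]
By~\eqref{eq:equiv} there is thus an absolute constant $A$ such that on $\mathcal E$, for these $k$,
\[
T-\ln n\le k-\mu_n-A\varepsilon\quad\Longrightarrow\quad X_n\le k\quad\Longrightarrow\quad T-\ln n\le k-\mu_n+A\varepsilon.
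\]
Taking probabilities and using Lemma~\ref{lem:coupon} and $0\le\Lambda'\le1$, we obtain the bound in~\eqref{eq:goal} for $0\le k\le K$. It extends to all $k$ because both distribution functions are monotone, $\Lambda(-\mu_n)=O(\varepsilon)$, and
\begin{equation}\label{eq:atK}
1-\Lambda(K-\mu_n)\le e^{\mu_n-K}=O\big(n^{1/\ln2-2}\big)=O(\varepsilon).
\end{equation}
This completes the proof.\qed

\subsection{Proof of Theorems~\ref{thm:sub} and~\ref{thm:moments}}\label{sec:cons}

Write $Y_n=X_n-\floor{\log_2n}-\floor{\ln n}$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By~\eqref{eq:goal} and the continuity and periodicity of $c$, for every $k\in\Z$,
\[
P[Y_{n_i}\le k]=\Lambda\big(k-\{\log_2n_i\}-\{\ln n_i\}-c(\{\log_2n_i\})\big)+o(1)\to\Lambda\big(k-x-y-c(x)\big).
\]
The limit is the distribution function of $\mathrm{dGum}(-x-y-c(x))$ at $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
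We show that for all large $n$
\begin{equation}\label{eq:tail}
P\big[|X_n-\mu_n|>r\big]\le6e^{-r/30},\qquad r\ge0.
\end{equation}
This suffices: $Y_n$ differs from $X_n-\mu_n$ by a bounded amount, so~\eqref{eq:tail} makes every power of $Y_n$ uniformly integrable, and the claim follows from Theorem~\ref{thm:sub}.

Again let $K=\ceil{3\ln n}$, so that $n^{-1/4}=O(e^{-K/12})$. For large $n$ we have $0\le\mu_n\le K$, and by~\eqref{eq:goal} and~\eqref{eq:atK} both the supremum in~\eqref{eq:goal} and $P[X_n>K]$ are at most $e^{-K/15}$. If $r\le K$, the probability in~\eqref{eq:tail} is therefore at most
\[
1-\Lambda(r-1)+\Lambda(-r)+2e^{-K/15}\le e^{1-r}+e^{-r}+2e^{-r/15}\le6e^{-r/30}.
\]
For $r>K$ we return to the original protocol and let every node, informed or not, select a neighbour in each round. Divide the rounds into blocks of length $K$. Independently for each block, with probability $P[X_n\le K]$ the selections in that block would carry the rumour from $v$ alone to all nodes. In that case the protocol has finished by the end of the block. Consequently
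\[
P\big[|X_n-\mu_n|>r\big]\le P[X_n>r]\le P[X_n>K]^{\floor{r/K}}\le e^{-r/30}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:R}}\label{sec:R}

The function $\varphi$ is an increasing concave bijection of $(0,\infty)$ with $s<\varphi(s)\le2s$. By induction,
\[
\varphi^{(b)}(s)-b=s-\sum_{0\le j<b}e^{-\varphi^{(j)}(s)}\qquad\text{and}\qquad\varphi^{(j)}(s)\ge s+j(1-e^{-s}).
\]
Thus the sum is dominated by a geometric series, and the limit
\begin{equation}\label{eq:series}
R(s)=s-\sum_{j\ge0}e^{-\varphi^{(j)}(s)}
\end{equation}
exists. This formula shows that $R$ is strictly increasing, and $R(\varphi(s))=R(s)+1$ is immediate from the definition of $R$. For $s\ge1$ the series is at most $e^{-s}\sum_{j\ge0}e^{-j/2}\le3e^{-s}$, which is b).

The iterates of $\varphi$ are concave, and hence so is $R$. Given $s<s'$, let $r$ be such that $\varphi(r)=s$, so that $s/2\le r<s$. Comparing the slopes of two chords yields
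\[
\frac{R(s')-R(s)}{s'-s}\le\frac{R(s)-R(r)}{s-r}=\frac{1}{1-e^{-r}}\le1+\frac1r\le1+\frac2s,
\]
which is a).

For c), consider the continuous function $c_0(x)=-x-R(2^{-x})$. Let $x\ge0$ and $s=2^{-x}$. Then $c_0(x+1)-c_0(x)=R(s)-R(\varphi(s/2))$. Since $s/2\le s-s^2/8\le\varphi(s/2)\le s$, part a) gives
\[
0\le c_0(x+1)-c_0(x)\le(1+4/s)\,s^2/8\le2^{-x}.
\]
So, as $a\to\infty$ through the integers, $c_0(x+a)$ converges locally uniformly in $x\in\R$. The limit $c_\infty$ is continuous, has period $1$, and satisfies $|c_\infty(x)-c_0(x)|\le2^{1-x}$ for $x\ge0$.

It remains to check that $c=c_\infty$. Fix $x\in\R$, let $a$ be so large that $s=2^{-a-x}\le1/2$, and put $\sigma=-\ln(1-s)\in[s,s+s^2]$. The identity $g(e^{-u})=e^{-\varphi(u)}$ shows that $\ln g^{(b)}(1-s)=-\varphi^{(b)}(\sigma)$. Therefore, using a) once more,
\[
-x+\lim_{b\to\infty}\big(-a+b+\ln g^{(b)}(1-s)\big)=-x-a-R(\sigma)=c_0(x+a)+O(s),
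\]
and this tends to $c_\infty(x)$ as $a\to\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:clock}}\label{sec:clock}

Let $q=1-1/N$ and $\Delta_m=D_m-N(1-q^m)$. Given the first $m$ coupons, $D_{m+1}-D_m$ equals $0$ with probability $D_m/N\le m/N$, and $1$ otherwise. Hence $\Delta_{m+1}$ has conditional mean $q\Delta_m$ and conditional variance at most $m/N$, so that
\begin{equation}\label{eq:step}
\E\big[\Delta_{m+1}^2\mid\text{first $m$ coupons}\big]\le\Delta_m^2+m/N.
\end{equation}
The coupons used in the first $t$ rounds determine $S_t$ and $S_{t+1}$, and given them, the later coupons are still independent and uniform. Applying~\eqref{eq:step} for $S_t\le m<S_{t+1}$ we get
\[
\E\big[\Delta_{S_{t+1}}^2\mid\text{first $t$ rounds}\big]\le\Delta_{S_t}^2+S_{t+1}^2/N.
\]
Divide by $(1+S_{t+1})^2$ and take expectations. For the relative error $\rho_t=\Delta_{S_t}/(1+S_t)$ this gives $\E[\rho_{t+1}^2]\le\E[\rho_t^2]+1/N$. As $\rho_0=0$,
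\begin{equation}\label{eq:rho}
\|\rho_t\|_2\le\sqrt{t/N}\qquad\text{for all }t\ge0.
\end{equation}
Next we compare $W_{t+1}$ with $\varphi(W_t)$. Writing $m=S_t$, we obtain from~\eqref{eq:S} that
\[
N\big(W_{t+1}-\varphi(W_t)\big)=\Delta_m+\Big(1-N\big(e^{-m/N}-e^{-(m+1)/N}\big)\Big)+N\big(e^{-m/N}-q^m\big).
\]
The last two summands both lie between $0$ and $(m+1)/N=W_t$. For the first of them this follows from the mean value theorem, and for the second from $0\le e^{-m/N}-q^m\le m(e^{-1/N}-q)\le m/N^2$. Since $\Delta_m=NW_t\rho_t$, we conclude that
\[
|W_{t+1}-\varphi(W_t)|\le W_t\big(|\rho_t|+2/N\big).
\]
Both $W_{t+1}$ and $\varphi(W_t)$ are at least $W_t$, so Lemma~\ref{lem:R}\,a) yields
\[
\big|R(W_{t+1})-R(W_t)-1\big|=\big|R(W_{t+1})-R(\varphi(W_t))\big|\le(W_t+2)\big(|\rho_t|+2/N\big).
\]
Finally, $W_t\le2t+1$, because a round has at most $n\le2N$ pushes. By the triangle inequality and~\eqref{eq:rho}, the norm in the lemma is at most
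\[
\sum_{0\le t<K}(2t+3)\big(\sqrt{t/N}+2/N\big)=O\big(K^{5/2}n^{-1/2}\big),
\]
as claimed.\qed

\subsection{Proof of Lemma~\ref{lem:coupon}}\label{sec:coupon}

Let the coupons arrive at the points of an independent Poisson process of rate $N$, and let $T$ be the arrival time of the $C$-th coupon. Given $C$, the variable $T$ has mean $C/N$ and variance $C/N^2$. Since $\E[C]=\sum_{1\le j\le N}N/j$, we get $\E[(T-C/N)^2]=\E[C]/N^2=O(\ln n/n)$.

The arrivals of the $N$ different coupons form independent Poisson processes of rate $1$, so $T$ is the maximum of $N$ independent standard exponential variables. Let $z\ge0$ and $p=e^{-z}$. Then $P[T\le z]=(1-p)^N$ and $\Lambda(z-\ln N)=e^{-Np}$. From $(1-p)^Ne^{Np}\ge(1-p^2)^N\ge1-Np^2$ we obtain
\[
0\le\Lambda(z-\ln N)-P[T\le z]\le Np^2e^{-Np}\le1/N.
\]
For $z<0$ the difference is $\Lambda(z-\ln N)\le e^{-N}\le1/N$. Replacing $\ln N$ by $\ln n$ changes the value of $\Lambda$ by at most $1/N$, and the lemma follows.\qed

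\end{document}
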